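# Hindsight Rationality and Agnostic Learning in Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning algorithms for extensive-form games have been made hindsight rational for ever larger deviation types, and it has been unclear where this progress must stop. We answer the question for types that extend the linear deviations by a class of Boolean rules, each of which may read any of the player's recommendations. For every such class, we turn a polynomial-time hindsight rational learner into a polynomial-time, distribution-free agnostic learner for the class. This is a converse, up to the difference between online and batch learning, to the standard recipe for minimizing Φ-regret. A classification follows. Polynomially many rounds suffice exactly when the class has polynomial VC dimension. Assuming that juntas are hard to learn, polynomial time suffices exactly when the class has bounded degree. Under this assumption, the known low-degree algorithms already cover every tractable type of this form, and there is no strongest tractable type.

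## Introduction

Counterfactual regret minimization (CFR; Zinkevich et al. 2007) and its relatives guarantee that no modification of their play from some set of *deviations* would have done much better. Morrill et al. (2021) call this property *hindsight rationality*. They compare the external, causal, action, and counterfactual deviations of extensive-form games (EFGs) and find that none of these dominates the rest. Larger types have since been shown to be tractable: first the linear deviations (Farina and Pipis 2023), and then those of low degree or low dimension (Zhang et al. 2024, 2025). At the other extreme, the swap deviations require exponentially many rounds at inverse-polynomial accuracy (Daskalakis et al. 2024).

Which of the types in between can be handled efficiently? Zhang et al. (2025) identify this as the fundamental question of the area, and they show that some sets of large dimension require many rounds. Their lower bound, like that for swap deviations, uses deviations that memorize an enormous table. It says nothing about a deviation like "if these recommendations all match a pattern, change this one action", for which polynomially many rounds suffice.

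The standard recipe of Gordon, Greenwald, and Marks (2008) has two ingredients, a fixed-point computation and an online learner for the deviations. A form of the first is necessary (Hazan and Kale 2007; Zhang et al. 2024). There is good reason to doubt that the second is. A deviation is evaluated only on strategies that the player itself chose, so the player may avoid the inputs on which learning is hard. Indeed, any constant swap regret is achievable in polynomial time (Dagan et al. 2024; Peng and Rubinstein 2024), although arbitrary functions cannot be learned.

We show that this freedom does not help at polynomial rates. If a polynomial-time player is hindsight rational for the linear deviations and for single-action changes chosen by a rule class $\mathcal C$, then $\mathcal C$ is agnostically learnable in polynomial time under every distribution. The reduction is black-box and uses no complexity assumption. From it we derive the classification in Table 1. To our knowledge, it gives the first EFG deviation types that are learnable in polynomially many rounds but, under a standard assumption, not in polynomial time.

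Our opponent follows a tree-shaped schedule, as in the swap regret lower bounds of Dagan et al. (2024), Peng and Rubinstein (2024), and Daskalakis et al. (2024). The new part is a game that makes the player relay arbitrary inputs down this tree when only a single hidden bit per parent is weakly correlated with a rule. We pass from refutation to learning by a theorem of Kothari and Livni (2017); see also Vadhan (2017). Our last step builds a proxy for the unknown rule, in the manner of Trevisan, Tulsiani, and Vadhan (2009), and is related to the reduction from agnostic learning to conditional multiaccuracy of Casacuberta et al. (2026). The algorithmic direction is essentially known (Farina and Perdomo 2026), and we include a short proof for completeness.

## Extensive-Form Games

We take the view of one player with perfect recall, whose forest of information sets we call a *decision problem*. A *sequence* is either the empty sequence $\varnothing$ or a pair of an information set and an action there. Let $\Sigma$ be the set of sequences and $N=|\Sigma|$. An information set is *final* if the player never acts after it.

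A pure strategy is represented by $x\in\{0,1\}^\Sigma$, where $x_\sigma=1$ if the strategy takes every action leading up to and including $\sigma$. In particular, $x_\varnothing=1$. Let $X$ be the set of these vectors, so that mixed strategies correspond to points of $\operatorname{conv}X$. Once the other players' strategies are fixed, expected utility is $\langle u,x\rangle$ for a *utility vector* $u\in[-1,1]^\Sigma$.

## Online Play and Learning from Examples

### Hindsight Rationality

A *deviation* is a map $\phi:X\to\operatorname{conv}X$. A *deviation type* $\Phi$ assigns a set of deviations to every decision problem.

A *learner* receives a decision problem and an accuracy $\varepsilon$, and these determine its horizon $T$. On each round $t=0,\dots,T-1$ it picks $x^t\in X$, possibly at random, and then observes $u^t$. It is *hindsight rational* for $\Phi$ if, for every fixed sequence of utility vectors and every $\phi\in\Phi$,

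$$
\mathbb E\Big[\frac1T\sum_{t}\langle u^t,\phi(x^t)-x^t\rangle\Big]\le\varepsilon. \tag{1}
$$

This requirement is deliberately weak, so our lower bounds apply even against an oblivious opponent. Our algorithm also works against adaptive ones.

The learner has *exponent* $\kappa$, a positive integer, if $T$ and its total running time are at most $C(N/\varepsilon)^\kappa$ for some constant $C$. A type is *tractable* if it has a hindsight rational learner with some exponent. It is *learnable in polynomially many rounds* if the same holds with only $T$ bounded.

### Agnostic Learning

Let $\mathcal C=(\mathcal C_n)_n$, where $\mathcal C_n$ is a set of functions $\{0,1\}^n\to\{\pm1\}$.

An *online learner* for $\mathcal C$ proposes a hypothesis $\hat c^t:\{0,1\}^n\to[-1,1]$ on each round. It then sees an input $z^t$ and a label $y^t\in[-1,1]$, which may depend on $\hat c^t$. It is efficient if it runs and evaluates its hypotheses in time $\mathrm{poly}(n,T)$ and, whenever $T\ge\mathrm{poly}(n/\delta)$, it guarantees

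$$\mathbb E\Big[\frac1T\sum_t y^t\big(c(z^t)-\hat c^t(z^t)\big)\Big]\le\delta\qquad\text{for all }c\in\mathcal C_n.$$

An *agnostic learner* receives independent examples $(z,b)$ from an arbitrary distribution $P$ on $\{0,1\}^n\times\{\pm1\}$. With probability at least $3/4$, it returns a hypothesis whose error exceeds that of the best $c\in\mathcal C_n$ by at most $\delta$. The hypothesis need not belong to $\mathcal C_n$. The learner is efficient if it runs in time $\mathrm{poly}(n/\delta)$.

An *$\alpha$-refuter* receives the same examples and, with probability at least $2/3$, answers

- *structure* if $\mathbb E[c(z)b]\ge\alpha$ for some $c\in\mathcal C_n$, and
- *noise* if $b$ is uniform and independent of $z$.

**Fact 1** (Kothari and Livni 2017, Lemma 3.2). *An $\alpha$-refuter with running time $R$ yields an agnostic learner with excess error $2\alpha$ and running time $(R/\alpha)^{O(1)}$.*

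They state this for each marginal distribution of $z$. Their conversion uses the marginal only through samples, so it also applies in our distribution-free setting.

A *$k$-junta* is a Boolean function that depends on at most $k$ variables. Let $J(k)$ be the infimum of the numbers $a$ such that, for each fixed $\delta>0$, $k$-juntas can be agnostically learned in time $O(n^a)$. The hidden constant may depend on $k$ and $\delta$.

**Junta assumption.** $J(k)\to\infty$ as $k\to\infty$.

This follows from the conjectured hardness of either of two special cases under the uniform distribution: learning juntas without noise, and learning sparse parities with noise. The best known exponents for both are linear in $k$ (Mossel, O'Donnell, and Servedio 2004; Valiant 2015).

## Rule-Based Deviation Types

**Linear deviations:** A deviation is *linear* if it is the restriction of a linear map. Suppose that a learner fills in the information sets it avoids with fixed default actions. Then the external, causal, action, and counterfactual deviations all act on its strategies linearly.

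**Rule deviations:** A *rule class* is a family $\mathcal C=(\mathcal C_n)_n$ of Boolean functions that is closed under renaming variables. That is, if $c\in\mathcal C_m$ and $j_1,\dots,j_m\in[n]$ are distinct, then $z\mapsto c(z_{j_1},\dots,z_{j_m})$ belongs to $\mathcal C_n$. We assume no other closure property. The *degree* of $\mathcal C$ is the supremum of the degrees of its members as real multilinear polynomials.

A *rule deviation* is given by a rule $c\in\mathcal C_N$ and a final information set with two actions, labeled $\pm1$. It plays $c(x)$ at that information set and follows the recommended strategy $x$ everywhere else.

**Definition 1.** Let $\Phi^-_{\mathcal C}$ consist of the linear deviations and the rule deviations. For a constant $\beta\ge1$, let $\Phi^{\beta}_{\mathcal C}$ consist of all deviations $\phi$ such that each coordinate of $\phi(x)$ is a linear combination of the functions $x_\sigma$ and $x_\sigma c(x)$, for $\sigma\in\Sigma$ and $c\in\mathcal C_N$, with absolute coefficients summing to at most $N^\beta$. A type $\Phi$ is *based on* $\mathcal C$ if $\Phi^-_{\mathcal C}\subseteq\Phi\subseteq\Phi^{\beta}_{\mathcal C}$ for some $\beta$.

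We check in Appendix A.3 that $\Phi^-_{\mathcal C}\subseteq\Phi^1_{\mathcal C}$. The linear deviations are based on the constant rules, and the swap deviations are based on the class of all Boolean functions.

**Intuition:** Imagine a poker player reviewing a year of daily game plans. A rule deviation is a finding such as "whenever my plan called for bluffing in these three situations, I should have folded in that fourth one." The rule class describes the patterns that the player can notice. Our lower bounds need only one changed action per rule. Our upper bounds allow many rules to be combined across the whole strategy.

## Tractable and Intractable Types

Our main result holds without complexity assumptions.

**Theorem 1.** *Let $\Phi$ be based on a rule class $\mathcal C$.*

*(a) If $\mathcal C$ has an efficient online learner, then $\Phi$ is tractable.*

*(b) If $\Phi$ is tractable, then $\mathcal C$ has an efficient agnostic learner.*

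*(c) $\Phi$ is learnable in polynomially many rounds if and only if the VC dimension of $\mathcal C_n$ is bounded by a polynomial in $n$.*

Part (b) transfers every representation-independent hardness result for learning to hindsight rationality. For example, pseudorandom functions (Goldreich, Goldwasser, and Micali 1986) make the types based on circuits of size $n$ intractable. A finer version of the same reduction shows that degree governs the exponent.

**Theorem 2.** *There is an absolute constant $c_0$ such that the following hold for every rule class $\mathcal C$ and every $k\ge1$.*

*(a) If $\mathcal C$ has degree at most $k$, then it has an efficient online learner, and $\Phi^\beta_{\mathcal C}$ has a hindsight rational learner with exponent $O(k+\beta)$.*

*(b) If $\mathcal C$ has degree at least $k$, then every hindsight rational learner for $\Phi^-_{\mathcal C}$ has exponent at least $J(k)/c_0$.*

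Two conclusions follow directly from Theorems 1 and 2.

**Corollary 1.** *Under the junta assumption, the following are equivalent for a type $\Phi$ based on $\mathcal C$: $\Phi$ is tractable; $\mathcal C$ has an efficient online learner; $\mathcal C$ has bounded degree.*

**Corollary 2.** *Under the junta assumption, no polynomial-time learner is hindsight rational for all tractable types. If $J(k)=\Omega(k)$, then the best exponent for $\Phi^-_{\mathcal C}$ is $\Theta(k)$ for every class of degree $k$.*

| Rules on $n$ inputs | Polynomially many rounds | Polynomial time |
|---|---|---|
| Any class of bounded degree | yes | yes |
| $k(n)$-juntas, for any unbounded nondecreasing $k(n)\le\log_2 n$ | yes | no* |
| Conjunctions, parities, halfspaces, or circuits of size $n$ | yes | no* |
| Any class of superpolynomial VC dimension | no | no |

*Table 1: The cost of hindsight rationality for a type based on each rule class. Starred entries use the junta assumption.*

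## From Hindsight Rationality to Refutation

All of our lower bounds come from the following reduction.

**Theorem 3.** *Suppose that $\Phi^-_{\mathcal C}$ has a hindsight rational learner with exponent $\kappa$. For all $1\le s\le n$ and $\alpha\in(0,1]$, the members of $\mathcal C_n$ that depend on at most $s$ variables have an $\alpha$-refuter with running time*

$$O\Big(\big(n\,(s/\alpha)^{\kappa}\big)^{O(\kappa)}\Big).$$

*The constants in the exponent are absolute. If only the learner's horizon is bounded, then this bound still holds for the number of examples.*

The idea is as follows. The opponent walks through a tree whose nodes hold inputs. Suppose that one bit of a child is correlated with a rule applied to its parent's input. A hindsight rational player whose strategy displays the parent's input must then display that bit as well, once it has seen it. A player that cannot tell which bit is correlated must display all of them, so it relays inputs from the root to the leaves. This is impossible, because each leaf lasts for only one round. The player must therefore be able to tell correlated bits from random ones.

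Errors can grow by a factor $\Lambda$ at each level. We make the tree wide and shallow so that the number of rounds grows much faster than the errors do.

### The Relay Game

Let $D=40\kappa$, and let $M=2^h$ be the least power of two such that

$$M\ge\max\{n,\,C,\,\Lambda^D\},\qquad\text{where }\Lambda=128\,s(h+2)/\alpha .$$

Since $(128(h+2))^D\le\sqrt M$ for large $M$, we have $M=O(n+(s/\alpha)^{2D})$. Set

$$\Delta=M^{-7},\qquad \lambda=M^{-6},\qquad \zeta=12(h+3)\Delta\le M^{-6}.$$

**The schedule:** Consider the complete $M$-ary tree of depth $D$. It describes the opponent's behavior and is not part of the game tree. Write $vi$ for child $i\in\{0,\dots,M-1\}$ of node $v$. If round $t$ has base-$M$ digits $i_1(t)\cdots i_D(t)$, then its first $\ell$ digits name the *current node* $v_\ell(t)$ at depth $\ell$.

Each node $v$ holds an *input* $z_v\in\{0,1\}^n$ and a *mask* $\xi_v\in\{\pm1\}$. Its masked bits are

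$$y_{v,0}=\xi_v,\qquad y_{v,j}=\xi_v(-1)^{z_{v,j}}\quad(j\in[n]).$$

A *query* at level $\ell\in[D]$ is a pair $(i,j)$ with $0\le i<M$ and $0\le j\le n$. On round $t$, with $v=v_{\ell-1}(t)$, its *answer* is $y_{vi,j}$ if $i\le i_\ell(t)$, and $0$ otherwise.

**The decision problem:** The decision problem consists of parallel components of two kinds.

A *register* is a single information set with actions $0$ and $1$. There is one for each $0\le\ell\le D$ and $j\in[n]$. We write $g_{\ell,j}$ for the action taken there, and $g_\ell=(g_{\ell,1},\dots,g_{\ell,n})$. The register pays $1/\Delta$ if $g_{\ell,j}=z_{v_\ell(t),j}$ and $0$ otherwise.

In a *forecaster*, the player first chooses a *context* $a$ together with a *forecast* $q\in[-1,1]$ that is a multiple of $\Delta$. At the final information set that follows, it chooses a *nudge* $e\in\{\pm1\}$. The context determines a query. If $o$ is the answer to that query, the payoff is

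$$\Delta^{-1}\,\mathbf 1\{a\text{ is correct}\}-(o-q-\Delta e)^2 .$$

Each level $\ell\in[D]$ has the forecasters in Table 2. We take $\operatorname{sgn}0=1$, and we read indices as $h$-bit strings.

| Forecaster | Context | Query | Correct context | Output |
|---|---|---|---|---|
| Search $k\in[h]$ | $a\in\{0,1\}^{k-1}$ | $(a10\cdots0,\ 0)$ | first $k-1$ bits of $i_\ell(t)$ | $a1$ if $\lvert q\rvert>\frac12$, else $a0$ |
| Mask | $i$ | $(i,0)$ | $i_\ell(t)$ | $(i,\operatorname{sgn}q)$ |
| Data $j\in[n]$ | $(i,\xi)$ | $(i,j)$ | $(i_\ell(t),\xi_{v_\ell(t)})$ | $0$ if $\operatorname{sgn}q=\xi$, else $1$ |

*Table 2: The forecasters at level $\ell$. Outputs are used only to define deviations.*

Let $Q$ be the number of forecaster–context pairs over all levels. Then $Q\le D(h+1+n)\cdot2M\le M^3$, and so $N\le M^{11}$.

We give the learner the payoffs multiplied by $\Delta$, with utility zero on all non-leaf sequences, and we set $\varepsilon=\Delta^4$. Its horizon satisfies $T\le CM^{39\kappa}\le M^D$, so the schedule is long enough. By (1), no deviation in $\Phi^-_{\mathcal C}$ gains more than $\Delta^3$ in expected payoff per round.

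Up to scaling, these utilities arise in a two-player, zero-sum game of perfect information. Chance picks a component, the learner plays it, and the opponent then picks a payoff of $\pm1$.

### What the Player Must Reveal

In this subsection, inputs and masks are fixed. Expectations are over the learner's randomness and a uniformly random round $t$. For a forecaster $G$, define

$$\rho_G=\mathbb E[o(o-q)]=\mathbb E\big[\mathbf 1\{o\ne0\}\,|o-q|\big]\ge0 .$$

This is the player's forecasting error on queries about nodes that have already started.

**Lemma 1.** *For every forecaster $G$ at level $\ell$:*

*(i) $|\mathbb E[F\cdot(o-q)]|\le3\Delta$ for every function $F(a,q,e)$ with values in $[-1,1]$;*

*(ii) $\mathbb E|o-q|\le2\rho_G+3\Delta$;*

*(iii) $\mathbb E[\mathbf 1\{a=a_0\}\,c(g_{\ell-1})\,(o-q)]\le5\Delta$ for every context $a_0$ and every $c\in\mathcal C_n$.*

Given a probability vector $w$ on $[n]$, assign weight $\omega_G=w_j$ to each data forecaster $j$ and weight $\omega_G=1$ to all other forecasters. The weights at each level sum to $h+2$. Let $R_\ell=\sum_{G\text{ at level }\ell}\omega_G\rho_G$, and let $R_0=0$.

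**Lemma 2.** *For $0\le\ell\le D$,*

$$\sum_jw_j\Pr[g_{\ell,j}\ne z_{v_\ell(t),j}]\le4R_\ell+\zeta .$$

*If the masks are instead drawn uniformly and independently, then the average of $R_D$ over the masks is at least $1/16$.*

### Planting Labels

The refuter maintains a proxy $f:\{0,1\}^n\times\{\pm1\}\to[-1,1]$ for the unknown rule, and a probability vector $w$ as a proxy for the rule's relevant variables. Write $f(z,b)=f_0(z)+bf_1(z)$, so that $|f_0|,|f_1|\le1$.

Split $[-1,1]$ into $B=\lceil16/\alpha\rceil$ equal intervals. For each interval, the set of $z$ with $f_0(z)$ in that interval and $f_1(z)\ge\alpha/4$ is called a *cell*.

**Definition 2.** A *probe* for $(f,w)$ is a random pair of functions, $\psi(z,b)\in[-2,2]$ and $\Gamma(z,b)\in[0,1]^n$, generated as follows.

1. Choose one of the $B$ cells, $A$, uniformly. Draw $M^{D+3}$ examples from $P$ and keep those whose inputs lie in $A$. In order, assign one kept example $(z_v,b_v)$ to each node of the schedule. If there are too few, return $\psi=0$ and $\Gamma=0$.
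2. Choose a forecaster–context pair $(G,a_0)$ uniformly. Let $\ell$ be its level and $(i,j)$ its query. Choose a uniform round $t$, independent uniform masks, and the learner's random bits. Store all of these choices.
3. For $z\notin A$, both functions are zero. To evaluate them at $(z,b)$ with $z\in A$, first replace the example at $v_{\ell-1}(t)$ by $(z,b)$. Then, for every node $v$ of depth $\ell-1$, reset the mask $\xi_{vi}$ so that $y_{vi,j}=b_v$. Run the learner through round $t$, read its play in $G$ and in the registers on that round, and return

$$\psi(z,b)=\omega_G\Lambda^{-\ell}\,\mathbf 1\{a=a_0\}\,(o-q),$$

$$\Gamma_m(z,b)=4s\,\omega_G\Lambda^{-\ell}\,\mathbf 1\{a=a_0\}\,\mathbf 1\{g_{\ell-1,m}\ne z_m\}\qquad(m\in[n]).$$

In the next two lemmas, expectations are over the probe and an independent example $(z,b)\sim P$. The first says that a true rule passes every probe. The second says that, when the labels are noise, a proxy that claims to be correlated with them fails.

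**Lemma 3.** *Let $c\in\mathcal C_n$ depend only on the variables in a set $S$ of size $s$, and let $w^*$ be uniform on $S$. For every $P$ and every $(f,w)$,*

$$\mathbb E[c(z)\psi-\langle w^*,\Gamma\rangle]\le5\Delta .$$

**Lemma 4.** *If $b$ is uniform and independent of $z$, then for every $(f,w)$,*

$$\mathbb E[f\psi-\langle w,\Gamma\rangle]\ge\lambda\big(\mathbb E[fb]-\alpha/2\big).$$

The refuter uses gradient ascent to search for a proxy that is correlated with the labels and passes its probes. It answers *structure* when the search succeeds. Appendix A.2 gives the details.

## Conclusions

For rule-based deviation types, efficient online learning of the rules suffices for efficient hindsight rationality, and efficient agnostic learning is necessary. The number of rounds is governed by VC dimension. Under the junta assumption, running time is governed by degree, so the tractable types form an infinite hierarchy with no top.

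These results have three limits. They concern learning against arbitrary opponents, and they do not show that computing a single equilibrium is hard. They do not classify types whose rules may read only particular positions in the tree. Finally, without the junta assumption, a gap remains between the online learning in Theorem 1(a) and the batch learning in Theorem 1(b). Whether computing an equilibrium obeys the same degree dichotomy is a natural next question.

## A Technical Results

We use the following bound throughout (Zinkevich 2003). Run projected gradient ascent with step size $\eta$ and gradients $d_k$ on a convex set of diameter $L$. Then its iterates $p_k$ satisfy, for every $p$ in the set,

$$\sum_k\langle d_k,p-p_k\rangle\le\frac{L^2}{2\eta}+\frac\eta2\sum_k\|d_k\|^2. \tag{2}$$

### A.1 The Relay Game

We use two observations.

First, suppose that a deviation replaces the play in one component by a function of the play in a single component, possibly the same one, and changes nothing else. Such a deviation is linear, because each changed coordinate is a sum of leaf indicators of the source component.

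Second, the mask of a node affects no utility vector before the first round on which that node is current. Hence it does not affect the learner's play on or before that round.

**Proof of Lemma 1.** (i) For each leaf $(a,q,e)$ of $G$ with positive probability $\mu$, let $\bar o\in[-1,1]$ be the conditional mean of $o$. Choose $(q',e')$ with $|\bar o-q'-\Delta e'|\le\Delta$. The linear deviation that sends each such leaf to its $(a,q',e')$ gains

$$\sum\mu\big[(\bar o-q-\Delta e)^2-(\bar o-q'-\Delta e')^2\big]\le\Delta^3,$$

where the sum is over leaves. Therefore $\sum\mu(\bar o-q-\Delta e)^2\le\Delta^2+\Delta^3\le4\Delta^2$. By the Cauchy–Schwarz and triangle inequalities, $\sum\mu|\bar o-q|\le3\Delta$, which implies (i).

(ii) The quantity $\operatorname{sgn}(q)(o-q)$ equals $-|o-q|$ when $o=0$, and it is at most $|o-q|$ otherwise. Applying (i) with $F=\operatorname{sgn}q$ gives $\mathbb E[\mathbf 1\{o=0\}|o-q|]\le\rho_G+3\Delta$. Adding $\rho_G$ to both sides gives (ii).

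(iii) Each $g_{\ell-1,j}$ is a coordinate of $x$. By closure under renaming, $x\mapsto c(g_{\ell-1})$ belongs to $\mathcal C_N$. The rule deviation that uses it at the information set following $(a_0,q_0)$ gains

$$2\Delta\,\mathbb E\big[\mathbf 1\{(a,q)=(a_0,q_0)\}\,(c(g_{\ell-1})-e)(o-q)\big]\le\Delta^3 .$$

Divide by $2\Delta$ and sum over the at most $3/\Delta$ values of $q_0$ to obtain

$$\mathbb E\big[\mathbf 1\{a=a_0\}(c(g_{\ell-1})-e)(o-q)\big]\le\tfrac32\Delta .$$

Adding (i) with $F=\mathbf 1\{a=a_0\}\,e$ completes the proof. ∎

**Proof of Lemma 2.** For $\ell=0$, the correct action in each register never changes. Deviating to it shows that each register is wrong with probability at most $\Delta^4\le\zeta$.

For $\ell\ge1$ and $j\in[n]$, consider the chain of components

$$\text{search }1\to\cdots\to\text{search }h\to\text{mask}\to\text{data }j\to\text{register }(\ell,j).$$

Call an output *correct* if it equals the correct context, or the correct register action, for the next component. The first context in the chain is empty and always correct.

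Consider the linear deviation that copies a forecaster's output into the next component, with forecast $0$ and nudge $+1$ if that component is a forecaster. The squared term in the payoff lies in $[0,5]$, so

$$\Pr[\text{next context or action is wrong}]\le\Pr[\text{output is wrong}]+\Delta(5+\Delta^3)\le\Pr[\text{output is wrong}]+6\Delta .$$

Next, Table 2 shows that a forecaster's output is correct whenever its context is correct and $|o-q|<\frac12$. For search $k$, this is because a correct context gives $o\ne0$ exactly when bit $k$ of $i_\ell(t)$ is $1$. By Markov's inequality and Lemma 1(ii),

$$\Pr[\text{output of }G\text{ is wrong}]\le\Pr[\text{context of }G\text{ is wrong}]+4\rho_G+6\Delta .$$

Summing along the chain, register $(\ell,j)$ is wrong with probability at most $4\sum_G\rho_G+\zeta$, where $G$ ranges over the forecasters in the chain. Averaging over $j\sim w$ proves the first claim.

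Stopping the chain at the mask forecaster shows that its output at level $D$ is wrong with probability at most $4R_D+\zeta$. The leaf $v_D(t)$ is first current on round $t$, so a uniform mask $\xi_{v_D(t)}$ is independent of $x^t$. That output is therefore wrong with probability at least $\frac12$. Since $\zeta\le\frac14$, the average of $R_D$ is at least $1/16$. ∎

### A.2 Probes and the Refuter

For a cell $A$, let $\pi_A$ be $\Pr[z\in A]$ times the probability that step 1 of Definition 2 finds enough examples. Cells with $\pi_A=0$ are omitted from the sums below.

Conditional on that success and on $z\in A$, the examples at the nodes are independent draws from $P(\cdot\mid z\in A)$, independent of $t$. This includes the substituted example. Write $\mathbb E_{A,G,a_0}$ for expectation over the resulting run with planted labels, and abbreviate $v=v_{\ell-1}(t)$.

For any fixed function $F(z,b)$ and probability vector $w'$, the definition of a probe gives

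$$
\mathbb E[F\psi-\langle w',\Gamma\rangle]=\frac1{BQ}\sum_A\pi_A\sum_{(G,a_0)}\omega_G\Lambda^{-\ell}\,V_{A,G,a_0}(F,w'), \tag{3}
$$

where

$$
V_{A,G,a_0}(F,w')=\mathbb E_{A,G,a_0}\Big[\mathbf 1\{a=a_0\}\Big(F(z_v,b_v)(o-q)-4s\sum_mw'_m\mathbf 1\{g_{\ell-1,m}\ne z_{v,m}\}\Big)\Big].
$$

**Proof of Lemma 3.** Since $|o-q|\le2$ and $c$ depends only on $S$,

$$c(z_v)(o-q)-4\sum_{m\in S}\mathbf 1\{g_{\ell-1,m}\ne z_{v,m}\}\le c(g_{\ell-1})(o-q).$$

Once the examples and masks are fixed, the utility sequence is fixed, and $t$ is still uniform. Lemma 1(iii) therefore gives $V_{A,G,a_0}(c,w^*)\le5\Delta$. The coefficients in (3) are nonnegative and sum to at most $1$, which proves the claim. ∎

**Proof of Lemma 4.** Fix a cell $A$. The labels are uniform and independent of the inputs, even after conditioning on $A$. After planting, the masks are therefore still independent, uniform, and independent of the inputs. So the joint distribution of the inputs, masks, round, and play is *the same for every* $(G,a_0)$. The only thing that changes is which masked bit equals $b_v$, namely $b_v=y_{vi,j}$ for the query $(i,j)$ of $(G,a_0)$.

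We take $\rho_G$ and $R_\ell$ to be averages under this common distribution. The inequalities in Lemmas 1 and 2 remain valid for these averages.

Fix a forecaster $G$ at level $\ell$. We bound the three parts of $\sum_{a_0}V_{A,G,a_0}(f,w)$.

*The part from $f_1$.* If $i>i_\ell(t)$, then node $vi$ has not started. Its mask, and hence $b_v$, is uniform conditional on $t$, the inputs, and the play $x^t$. Also $o=0$ when $a=a_0$, so these rounds contribute zero. If $i\le i_\ell(t)$ and $a=a_0$, then $b_v=o$. Summing over $a_0$ gives

$$\mathbb E[f_1(z_v)\,o(o-q)]\ge\tfrac\alpha4\rho_G ,$$

because $o(o-q)\ge0$ and $f_1\ge\alpha/4$ on $A$.

*The part from $f_0$.* On $A$, the function $f_0$ is within $\alpha/16$ of a constant in $[-1,1]$. By Lemma 1(i) and (ii),

$$\mathbb E[f_0(z_v)(o-q)]\ge-3\Delta-\tfrac\alpha{16}(2\rho_G+3\Delta)\ge-\tfrac\alpha8\rho_G-4\Delta .$$

*The penalty.* The events $a=a_0$ partition the sample space. By Lemma 2, the total penalty is at most $4s(4R_{\ell-1}+\zeta)$.

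Combining the three parts and using $4\Delta\le s\zeta$,

$$\sum_{a_0}V_{A,G,a_0}(f,w)\ge\tfrac\alpha8\rho_G-16sR_{\ell-1}-5s\zeta .$$

Multiply by $\omega_G$ and sum over the forecasters at level $\ell$. Their weights total $h+2$, and $16s(h+2)=\alpha\Lambda/8$, so the sum is at least

$$\tfrac\alpha8(R_\ell-\Lambda R_{\ell-1})-5s(h+2)\zeta .$$

Now multiply by $\Lambda^{-\ell}$ and sum over $\ell$. The first term telescopes, and $\sum_{\ell\ge1}\Lambda^{-\ell}\le2/\Lambda$. By Lemma 2,

$$\sum_{(G,a_0)}\omega_G\Lambda^{-\ell}V_{A,G,a_0}(f,w)\ge\frac\alpha8\Lambda^{-D}R_D-\zeta\ge\frac{\alpha}{128M}-\zeta\ge M^{-2}.$$

The last step uses $M\ge\Lambda\ge384/\alpha$. Since $Q\le M^3$ and $2B\le M$, equation (3) yields

$$\mathbb E[f\psi-\langle w,\Gamma\rangle]\ge2\lambda\sum_A\pi_A. \tag{4}$$

Suppose that $\Pr[z\in A]\ge\alpha/(4B)$, which is at least $M^{-2}$. Step 1 then keeps at least $M^{D+1}$ examples in expectation, and it needs at most $2M^D$. By Chebyshev's inequality, it succeeds with probability at least $\frac12$. Hence every cell satisfies $2\pi_A\ge\Pr[z\in A]-\alpha/(4B)$. The cells partition $\{z:f_1(z)\ge\alpha/4\}$, so

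$$2\sum_A\pi_A\ge\Pr[f_1\ge\alpha/4]-\alpha/4\ge\mathbb E[f_1]-\alpha/2 .$$

Finally, $\mathbb E[fb]=\mathbb E[f_1]$ because $b$ is noise. Substituting into (4) completes the proof. ∎

**Proof of Theorem 3.** Let $K=M^{18}$ and $\eta=K^{-1/2}$. Start with $f^1=0$ and $w^1$ uniform. For $k=1,\dots,K$, do the following.

1. Draw a probe $(\psi^k,\Gamma^k)$ for $(f^k,w^k)$, and define $d^k(z,b)=\lambda b-\psi^k(z,b)$.
2. Draw a fresh example $(z^k,b^k)$ and record
$$W_k=f^k(z^k,b^k)\,d^k(z^k,b^k)+\langle w^k,\Gamma^k(z^k,b^k)\rangle .$$
3. Let $f^{k+1}$ be $f^k+\eta d^k$, clipped pointwise to $[-1,1]$. Let $w^{k+1}$ be the projection of $w^k+\eta\,\Gamma^k(z^k,b^k)$ onto the probability simplex.

Set $W=\frac1K\sum_kW_k$, and note that $|W|\le4$.

*Noise.* Conditional on the earlier iterations, Lemma 4 gives $\mathbb E[W_k]\le\lambda\alpha/2$. Hence $\mathbb E[W]\le\lambda\alpha/2$.

*Structure.* Suppose that $\mathbb E[c(z)b]\ge\alpha$, where $c$ and $w^*$ are as in Lemma 3. For every fixed $(z,b)$, inequality (2) with $|d^k|\le3$ gives

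$$\sum_k\big(c(z)-f^k(z,b)\big)d^k(z,b)\le\tfrac{13}2\sqrt K .$$

The same inequality on the simplex gives

$$\sum_k\langle w^*-w^k,\Gamma^k(z^k,b^k)\rangle\le(1+n/2)\sqrt K .$$

Average the first bound over an independent $(z,b)\sim P$. Each $(z^k,b^k)$ is independent of $f^k$, $w^k$, and the $k$th probe, so

$$\mathbb E[W]\ge\frac1K\sum_k\mathbb E\big[c(z)d^k(z,b)+\langle w^*,\Gamma^k(z,b)\rangle\big]-\frac{8n}{\sqrt K}\ge\lambda\alpha-5\Delta-\frac{8n}{\sqrt K}.$$

The second inequality is Lemma 3. Each of the two error terms is at most $\lambda\alpha/8$, so $\mathbb E[W]\ge\frac34\lambda\alpha$.

The refuter averages $O((\lambda\alpha)^{-2})$ independent copies of $W$ and answers *structure* if the average exceeds $\frac58\lambda\alpha$. By Hoeffding's inequality, it is correct with probability at least $2/3$ in both cases.

*Cost.* The function $f^k$ is represented by the stored probes. To evaluate it at an input $z$, compute $f^r(z,+1)$ and $f^r(z,-1)$ for $r=1,\dots,k$ in order. The values at step $r$ determine whether $z$ lies in the cell of probe $r$, and at most two runs of the learner then give the values at step $r+1$. Thus one evaluation takes at most $2K$ runs, each costing $M^{O(D)}$ time.

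The whole procedure uses $M^{O(D)}$ examples, whatever the learner's running time, and makes $M^{O(D)}$ evaluations. Substituting $D=40\kappa$ and $M=O(n+(s/\alpha)^{2D})$ gives the stated bound. ∎

### A.3 The Classification

We first check that $\Phi^-_{\mathcal C}\subseteq\Phi^1_{\mathcal C}$. A changed coordinate of a rule deviation has the form $x_\sigma(1\pm c(x))/2$. A coordinate of a linear deviation is a linear function $L:X\to[0,1]$. Backward induction writes it as

$$L(x)=(\min L)\,x_\varnothing+\sum_{\sigma\ne\varnothing}\gamma_\sigma x_\sigma ,$$

where $\gamma_\sigma\ge0$ is the excess cost of the last action of $\sigma$ over a minimizing action. Every sequence is played by some pure strategy, so all of these coefficients lie in $[0,1]$.

**Proof of Theorem 1(a).** The algorithm best responds to hedged forecasts of the utility vector (Foster and Hart 2021; Farina and Perdomo 2026). Fix $\delta>0$. For each $(\sigma,\tau,\varsigma)\in\Sigma\times\Sigma\times\{\pm1\}$, create two experts. One uses the hypothesis $\hat c^t$ of its own copy of the online learner, and the other uses $\hat c^t=1$.

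For $p\in[-1,1]^\Sigma$, let $x(p)$ be a pure best response to $p$. Define an expert's gain at $p$ on round $t$ as

$$\varsigma\,x(p)_\sigma\,\hat c^t(x(p))\,(u^t_\tau-p_\tau)\in[-2,2].$$

Run Hedge over the $4N^2$ experts. Its weighted gain has the form $\langle F^t(p),u^t-p\rangle$, where $\|F^t(p)\|\le1$ and $F^t$ is known before $u^t$ is revealed.

Run projected gradient ascent on $[-1,1]^\Sigma$ for $O(N/\delta^2)$ steps, using gradient $F^t(p)$ at iterate $p$. Draw $p^t$ uniformly from the iterates and play $x^t=x(p^t)$. By (2), the expected weighted gain is at most $\delta$ for every possible $u^t$. After seeing $u^t$, give Hedge the gains at $p^t$. Give each copy of the online learner the input $x^t$ with label $\varsigma x^t_\sigma(u^t_\tau-p^t_\tau)/2$.

For a sufficiently large $T=\mathrm{poly}(N/\delta)$, Hedge ensures that each expert's expected average gain is at most $2\delta$. Replacing a learned hypothesis by any $c\in\mathcal C_N$ raises this by at most $2\delta$. Thus

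$$\Big|\mathbb E\Big[\frac1T\sum_tx^t_\sigma\,c(x^t)\,(u^t_\tau-p^t_\tau)\Big]\Big|\le4\delta\qquad\text{for all }\sigma,\tau\text{ and }c\in\mathcal C_N\cup\{1\}.$$

Since $x^t$ is a best response to $p^t$,

$$\langle u^t,\phi(x^t)-x^t\rangle\le\langle u^t-p^t,\phi(x^t)-x^t\rangle .$$

For $\phi\in\Phi^\beta_{\mathcal C}$, the right side is a fixed linear combination of the terms bounded above, with total weight at most $N(N^\beta+1)$. Taking $\delta=\varepsilon/(4N(N^\beta+1))$ proves (1). ∎

**Proof of Theorem 1(b).** A learner for $\Phi$ is also a learner for $\Phi^-_{\mathcal C}$. Apply Theorem 3 with $s=n$ and $\alpha=\delta/2$, and then apply Fact 1. ∎

**Proof of Theorem 1(c).** Let $d$ be the VC dimension of $\mathcal C_n$. The Sauer–Shelah lemma gives $|\mathcal C_n|\le(2^n+1)^d$. If $d$ is polynomial in $n$, then Hedge over $\mathcal C_n$ is an online learner that needs only polynomially many rounds. The proof of part (a) then applies without its running time bound.

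Conversely, suppose that polynomially many rounds suffice. Theorem 3 with $s=n$ and $\alpha=1$ gives a refuter that uses $m=\mathrm{poly}(n)$ examples. Draw inputs uniformly from a shattered set of size $d$. Label them either by a uniformly random fixed labeling of that set, which some rule realizes, or by independent noise.

Conditional on no input being repeated, the two samples have the same distribution. Their total variation distance is therefore at most $m^2/d$. The refuter separates them with advantage at least $1/3$, so $d\le3m^2$. ∎

**Proof of Theorem 2(a).** Let $\chi_S(z)=(-1)^{\sum_{j\in S}z_j}$ and $\chi(z)=(\chi_S(z))_{|S|\le k}$. By Parseval's identity, every rule equals $\langle\theta,\chi(z)\rangle$ for a unit vector $\theta$ in at most $(n+1)^k$ dimensions.

Run online gradient descent over the unit ball on the convex losses $\max\{0,\,|y|-y\langle\theta,\chi(z)\rangle\}$. Let $\hat c^t$ be $\langle\theta^t,\chi(\cdot)\rangle$ clipped to $[-1,1]$. Then $|y|-y\hat c^t(z)$ is at most the loss of $\theta^t$, while the loss of a rule $c$ is exactly $|y|-yc(z)$. By (2), the average regret is $O(\sqrt{(n+1)^k/T})$. Using this online learner in the proof of Theorem 1(a) gives exponent $O(k+\beta)$. ∎

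**Proof of Theorem 2(b).** Suppose that $\Phi^-_{\mathcal C}$ has a learner with exponent $\kappa$. Fix $c\in\mathcal C_m$ of degree $d\ge k$, and choose a degree-$d$ Fourier character of $c$ with coefficient $\gamma\ne0$. Set all variables outside that character to zero, obtaining $c':\{0,1\}^d\to\{\pm1\}$. No higher-degree term of $c$ exists, so the coefficient of $\chi_{[d]}$ in $c'$ is still $\gamma$. For every $y\in\{0,1\}^d$ and uniform $\nu\in\{0,1\}^d$,

$$\mathbb E_\nu\big[\chi_{[d]}(\nu)\,c'(y\oplus\nu)\big]=\gamma\,\chi_{[d]}(y). \tag{5}$$

Now suppose that some $k$-junta has correlation at least $\delta$ with $b$ under $P$. The junta has at most $2^k$ nonzero Fourier coefficients, each of magnitude at most $1$. So $|\mathbb E[\chi_S(z)b]|\ge\delta2^{-k}$ for some $S$ with $|S|\le k$. Let $y(z)$ be $z_S$ padded with zeros to length $d$. By (5), there is a $\nu$ such that

$$\big|\mathbb E[c'(y(z)\oplus\nu)\,b]\big|\ge\alpha,\qquad\text{where }\alpha=|\gamma|\,\delta\,2^{-k}.$$

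Extend each input to $z^+=(z,\ \mathbf 1-z,\ 0^m,\ 1^m)$. The function $c'(y(z)\oplus\nu)$ is $c$ applied to $m$ distinct coordinates of $z^+$. It is therefore a member of $\mathcal C_{2n+2m}$ that depends on at most $m$ variables.

Run the refuter of Theorem 3 with $s=m$ on the examples $(z^+,b)$ and separately on $(z^+,-b)$, amplifying each by a constant number of repetitions. Answer *structure* if either does. If $b$ is noise, then both example distributions are noise, so this is a $\delta$-refuter for $k$-juntas.

The quantities $m$ and $\alpha$ do not depend on $n$, so the running time is $O(n^{O(\kappa)})$, with an absolute constant in the exponent. By Fact 1, $J(k)\le c_0\kappa$. ∎
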